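\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\per}{\operatorname{per}}

\title{\bf Counting and finding graph embeddings near the maximum genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
A connected graph has cellular orientable embeddings of every genus between its minimum genus and its maximum genus.
Computing the former is NP-hard, while Furst, Gross and McGeoch (J.~ACM 35, 523--534, 1988) computed the latter in polynomial time.
They asked whether counting the embeddings of maximum genus is \#P-complete, and whether an embedding whose genus is a fixed number $k$ below the maximum can be found efficiently.
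In 1993, Chen, Kanchi and Kanevsky settled the case $k=1$ of the second question.
We answer both questions affirmatively.
Counting is \#P-complete already for $3$-connected planar cubic graphs.
For a graph with $m$ edges, an embedding of genus $k$ below the maximum can be found, or shown not to exist, in time $2^{O(k\log k)}+m^{O(1)}$.
The algorithm rests on the fact that a graph of maximum genus $g$ has embeddings of $\Omega(g/\log g)$ different genera, and this order is best possible.

\vskip 10pt
\noindent{\bf Keywords:} Graph embedding, Maximum genus, Genus distribution, Permutation product, \#P-completeness, Fixed-parameter tractability

\noindent{\small Mathematics Subject Classifications 2020: 05C10, 05C85, 68Q17, 68Q27}

\section{Introduction}

An embedding of a connected graph $G$ is a drawing of $G$ without crossings on a closed oriented surface such that every face is an open disk.
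Its genus is the genus of the surface.
Our graphs are finite, and they may have loops and parallel edges unless they are called simple.
A graph with $n$ vertices, $m$ edges and $c$ components has Betti number $\beta=m-n+c$.

Embeddings can be described by permutations~\cite{GT}.
Let $D$ be the set of the $2m$ half-edges of $G$, let $D_v$ be the set of those at the vertex $v$, and let $\alpha$ be the involution exchanging the two halves of each edge.
A rotation system is a permutation $\sigma$ of $D$ which acts on each $D_v$ as a single cycle $\sigma_v$.
As usual, we identify embeddings with rotation systems.
The faces are then the cycles of $\sigma\alpha$, where products are read from right to left.
Write $\kappa(\pi)$ for the number of cycles of a permutation $\pi$, and call $\pi$ a long cycle if $\kappa(\pi)=1$.
By Euler's formula, the genus $g$ of $\sigma$ is given by
\begin{align}\label{eq:euler}
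2g=\beta(G)+1-\kappa(\sigma\alpha).
\end{align}
An isolated vertex is regarded as having one embedding, of genus zero.

Let $\gamma(G)$ and $\gamma_M(G)$ be the minimum and the maximum genus of an embedding of $G$.
Duke~\cite{duke} showed that all intermediate values occur.
Computing $\gamma(G)$ is NP-hard (Thomassen~\cite{thom}), although embeddability in a fixed surface can be tested in linear time (Mohar~\cite{mohar}).
For $\gamma_M(G)$ there are the formulas of Xuong~\cite{xuong} and Nebesk\'y~\cite{neb}, and the polynomial-time algorithm of Furst, Gross and McGeoch~\cite{FGM}.
See~\cite{KS} for further algorithms, including an independent one of Glukhov.
Among the open problems in~\cite{FGM} are the following two.
Is it \#P-complete to count the embeddings of maximum genus?
Can the algorithm be extended to produce an embedding whose genus is a fixed constant below the maximum?

On the enumerative side, Stahl~\cite{stahl} gave lower bounds for the number of maximum genus embeddings.
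Burman and Zvonkine~\cite{BZ} used hook characters to express the number of one-face embeddings of any graph as a sum, with exponentially many terms in general.
The whole genus distribution can be computed in polynomial time when both treewidth and degrees are bounded (Gross~\cite{gross}).
Thomassen's theorem makes the whole distribution hard to compute in general, but says nothing about its last nonzero term.
Some related counting problems are known to be \#P-complete, for instance counting the spanning hypertrees of an arbitrary $3$-uniform hypergraph (see~\cite{GdM}) and the spanning quasi-trees of a fixed ribbon graph (Whistler~\cite{whi}).

As for the second question, Chen, Kanchi and Kanevsky~\cite{CKK} gave a polynomial-time algorithm for genus $\gamma_M(G)-1$, and we know of none for genus $\gamma_M(G)-2$.
One difficulty is that the required embedding need not exist.
Nordhaus, Ringeisen, Stewart and White~\cite{NRSW} proved that $\gamma(G)=\gamma_M(G)$ only when $\gamma_M(G)=0$, and larger values of $k$ call for a quantitative form of this fact.

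We settle both problems.
Let $N_k(G)$ denote the number of embeddings of $G$ of genus $\gamma_M(G)-k$.
Our first main result is that computing $N_0$ is \#P-complete for simple $3$-connected planar cubic graphs, and that computing $N_k$ is \#P-complete for simple planar cubic graphs, for each fixed $k$.
Our second main result is an algorithm which finds an embedding counted by $N_k(G)$, whenever there is one, in time $2^{O(k\log k)}+m^{O(1)}$.
It is based on the inequality
$$
\gamma_M(G)-\gamma(G)\ \geq\ \frac{\gamma_M(G)}{3\log_2\big(2\gamma_M(G)+1\big)+2},
$$
which we prove for all connected graphs and which is sharp up to a constant factor.

Section~\ref{sec2} collects the known facts that we use.
Section~\ref{sec3} reduces the permanent to $N_k$.
Section~\ref{sec4} contains the inequality and the algorithm.

\section{Preliminaries}\label{sec2}

The first two lemmas are standard; see, e.g.,~\cite{GT}.

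\begin{lemma}\label{lem:three}
Let $\pi$ be a permutation and let $\tau=(a\,b\,c)$ be a $3$-cycle.
Then $\kappa(\tau\pi)-\kappa(\pi)\in\{-2,0,2\}$.
If $\pi$ is a long cycle, then $\tau\pi$ is a long cycle if and only if $a,b,c$ occur in this cyclic order in $\pi$.
\end{lemma}

\begin{lemma}\label{lem:edge}
Let $e$ be an edge of a connected graph $G$, and let $\sigma$ be an embedding of $G$.
\begin{itemize}
\item[(i)] If $e$ is not a bridge, then the genus of $\sigma$ exceeds that of the induced embedding of $G-e$ by $0$ or $1$. In particular, $\gamma_M(G)-1\leq\gamma_M(G-e)\leq\gamma_M(G)$.
\item[(ii)] If $e$ is a bridge, then the genus of $\sigma$ is the sum of the genera of the induced embeddings of the two components of $G-e$. In particular, $\gamma_M$ is additive over bridges.
\end{itemize}
\end{lemma}

Duke's argument is constructive, and we need it in that form.

\begin{lemma}[Duke~\cite{duke}]\label{lem:duke}
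Given two embeddings of $G$, an embedding of any prescribed genus between their genera can be found in polynomial time.
\end{lemma}

\begin{proof}
Moving one half-edge to a new position in its cyclic order multiplies $\sigma$ on the left by a $3$-cycle.
By Lemma~\ref{lem:three} and eq.~\eqref{eq:euler}, this changes the genus by at most one.
At most $2m$ such moves transform one rotation system into the other.
\end{proof}

The next identity replaces the condition of being a rotation system by a signed sum.

\begin{lemma}\label{lem:hook}
Let $R\subseteq D$ contain exactly one element of each $D_v$, and let $\sigma$ be a permutation of $D$ mapping each $D_v$ to itself. Then
\begin{align}\label{eq:hook}
\sum_{W\subseteq D\setminus R,\ \sigma(W)=W}(-1)^{|W|}\sgn(\sigma|_W)=
\begin{cases}
1, & \mbox{if $\sigma$ is a rotation system},\\
0, & \mbox{otherwise}.
\end{cases}
\end{align}
\end{lemma}

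\begin{proof}
The sets $W$ are the unions of cycles of $\sigma$ that avoid $R$, and a union of $j$ cycles contributes $(-1)^j$.
So the sum is $1$ if every cycle meets $R$, and $0$ otherwise.
\end{proof}

For a single vertex of degree $d$, averaging eq.~\eqref{eq:hook} over $R$ gives the classical expansion $\frac1d\sum_j(-1)^j\chi^{[1^j,\,d-j]}$ of the indicator of long cycles into hook characters; compare~\cite{jackson,BZ}.

For a connected graph $G$, put $\xi(G)=\beta(G)-2\gamma_M(G)$.
For any graph $H$, let $c(H)$ be its number of components, and let $o(H)$ be the number of its components with odd Betti number.

\begin{theorem}[Nebesk\'y~\cite{neb}]\label{thm:neb}
Every connected graph $G$ satisfies
$$
\xi(G)=\max_{Y\subseteq E(G)}\big\{c(G-Y)+o(G-Y)-|Y|-1\big\}.
$$
\end{theorem}

\begin{theorem}[Furst, Gross and McGeoch~\cite{FGM}]\label{thm:fgm}
The maximum genus of a connected graph, and an embedding attaining it, can be computed in polynomial time.
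\end{theorem}

Finally, computing the permanent of a $0$--$1$ matrix is \#P-complete (Valiant~\cite{val}).
Here and below, hardness refers to polynomial-time Turing reductions.

\section{Counting embeddings of genus $\gamma_M-k$}\label{sec3}

By Theorem~\ref{thm:fgm}, we can test in polynomial time whether a rotation system has genus $\gamma_M(G)-k$.
Hence $N_k$ belongs to \#P, and only hardness is at issue.
We treat $k=0$ first and then deduce the other cases.

\subsection{$k=0$}

Let $U(H)$ be the number of rotation systems $\sigma$ of a graph $H$ for which $\sigma\alpha$ is a long cycle.
If $H$ is connected and $U(H)>0$, then $N_0(H)=U(H)$.
For a set $S$ of vertices of degree three, let $H^S$ be obtained by replacing each $v\in S$ with three vertices of degree one, each keeping one half-edge of $D_v$.

The following lemma is a case of Chapuy's trisection identity~\cite{chapuy}, and the proposition after it is the cubic case of~\cite[Theorem~2]{BZ}.
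We include proofs, following Chapuy's argument.

\begin{lemma}\label{lem:tri}
Suppose $H$ has $n$ vertices and $m$ edges, and all its degrees are one or three. Then
$$
(m-n+1)\,U(H)=\sum_{v:\ \deg v=3}U(H^{\{v\}}).
$$
\end{lemma}

\begin{proof}
Let $\sigma$ be counted by $U(H)$, and label the half-edges so that $\sigma\alpha=(1\,2\,\cdots\,2m)$.
Call $h$ a descent if $\sigma(h)\leq h$.
Consider an edge with halves $h<h'$.
Since $\sigma(h')=h+1$, the half-edge $h'$ is a descent.
Since $\sigma(h)\equiv h'+1 \pmod{2m}$, the half-edge $h$ is a descent only when $h'=2m$.
So there are $m+1$ descents.

A vertex of degree one carries one descent.
A vertex $v$ of degree three carries one descent if $\sigma_v$ agrees with the cyclic order of $\sigma\alpha$, and two otherwise.
Thus exactly $m+1-n$ vertices carry two descents.
By Lemma~\ref{lem:three}, these are the vertices of degree three for which $\sigma_v^{-1}\sigma\alpha$ is a long cycle, that is, for which $\sigma_v^{-1}\sigma$ is counted by $U(H^{\{v\}})$.

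Conversely, let $\sigma'$ be counted by $U(H^{\{v\}})$.
By Lemma~\ref{lem:three}, exactly one of the two $3$-cycles $\tau$ on $D_v$ makes $\tau\sigma'\alpha$ a long cycle.
So the two sides count the same pairs $(\sigma,v)$.
\end{proof}

\begin{proposition}\label{prop:cubic}
For a connected cubic graph $G$ with $4g-2$ vertices,
$$
U(G)=4^{g-1}\cdot\#\{S\subseteq V(G):\ |S|=g,\ \mbox{$G-S$ is a forest}\}.
$$
\end{proposition}

\begin{proof}
If $|S|=j$, then $G^S$ has $6g-3$ edges and $4g-2+2j$ vertices, so its factor in Lemma~\ref{lem:tri} is $2(g-j)$.
Applying the lemma $g$ times gives
$$
2^g\,g!\;U(G)=g!\sum_{|S|=g}U(G^S).
$$
For $|S|=g$, the graph $G^S$ has one more vertex than edges.
So it is connected exactly when it has no cycle, that is, when $G-S$ is a forest.
In that case $G^S$ is a tree, and all its $2^{3g-2}$ rotation systems have one face.
Otherwise $U(G^S)=0$.
\end{proof}

We now pass to planar duals.
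By a triangulation we mean a simple plane graph with at least four vertices in which every face is a triangle.
The dual $\Delta^*$ of a triangulation $\Delta$ is a simple $3$-connected planar cubic graph.
For a set $S$ of faces of $\Delta$, let $I(S)$ be the bipartite graph on $V(\Delta)\cup S$ in which each face is joined to its three vertices.
We call $S$ a hypertree if $I(S)$ is a tree.
If $\Delta$ has $2g+1$ vertices, then it has $4g-2$ faces, and every hypertree consists of $g$ of them.
Given weights $w$ on the faces, let
$$
T(\Delta,w)=\sum_{S\ \mathrm{hypertree}}\ \prod_{f\in S}w(f).
$$
We write $T(\Delta)$ when all weights are $1$.

\begin{lemma}\label{lem:dual}
If $\Delta$ has $2g+1$ vertices, then $U(\Delta^*)=4^{g-1}T(\Delta)$.
\end{lemma}

\begin{proof}
Let $S$ be a set of $g$ faces of $\Delta$, regarded also as vertices of $\Delta^*$.
The cycles of $\Delta^*$ correspond to the minimal edge cuts of $\Delta$.
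So $\Delta^*-S$ contains a cycle if and only if some nonempty edge cut of $\Delta$ contains no side of a face in $S$.
This happens if and only if $I(S)$ is disconnected.
Since $I(S)$ has $3g+1$ vertices and $3g$ edges, it is connected exactly when it is a tree.
Now apply Proposition~\ref{prop:cubic}.
\end{proof}

Integer weights can be removed at the cost of adding vertices.

\begin{lemma}\label{lem:gadget}
Let $f=abc$ be a face of $\Delta$ of weight $x+1$.
Form $\Delta'$ by inserting a vertex $u$ in $f$, joined to $a,b,c$, and then a vertex $v$ in the triangle $ubc$, joined to $u,b,c$.
Give $vbc$ the weight $x$, give $uab$, $uac$, $vub$, $vuc$ the weight $1$, and keep all other weights.
Then the new weights $w'$ satisfy $T(\Delta',w')=2\,T(\Delta,w)$.
\end{lemma}

\begin{proof}
Two faces of a hypertree share at most one vertex, and a hypertree of $\Delta'$ must cover $u$ and $v$.
So the set of new faces that it uses is one of
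\begin{gather*}
\{vub\},\quad \{vuc\},\\
\{vub,uac\},\quad \{vuc,uab\},\quad \{vbc,uab\},\quad \{vbc,uac\}.
\end{gather*}
The sets in the first line have total weight $2$.
Each attaches $u$ and $v$ to one old vertex, so it is completed precisely by the hypertrees of $\Delta$ that avoid $f$.
The sets in the second line have total weight $2(x+1)$.
Each joins $a,b,c,u,v$ by a tree, so it is completed precisely by the sets $S\setminus\{f\}$, where $S$ is a hypertree of $\Delta$ containing $f$.
\end{proof}

Next we encode a permanent.
Let $A=(A_{ij})$ be an $r\times r$ matrix with entries $0$ and $1$, where $r\geq2$.
Take the square grid with vertices $z_{ij}$, $0\leq i,j\leq r$, where $i$ numbers the rows from top to bottom.
Contract the top row to one vertex $z_0$ and the bottom row to one vertex $z_r$.
The resulting simple plane graph $Q$ has $r^2+1$ vertices and $r^2-r$ horizontal edges.
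Its bounded faces are the cells $(i,j)$, $1\leq i,j\leq r$, where cell $(i,j)$ has the corners $z_{i-1,j-1}$, $z_{i-1,j}$, $z_{i,j-1}$, $z_{ij}$.
The cells with $i=1$ or $i=r$ are triangles and have only one horizontal side.

Put a new vertex $p_{ij}$ in each cell and join it to the corners of the cell.
Then, through the outer face, join $z_0$ to every other vertex of that face to which it is not yet adjacent.
This gives a triangulation $\Delta_r$ with $2r^2+1$ vertices.
We single out two sets of its faces:
\begin{itemize}
\item[(i)] $\mathcal H$ consists of the faces formed by some $p_{ij}$ and a horizontal side of its cell;
\item[(ii)] $\mathcal V$ consists of the faces formed by $p_{ij}$ and the right side $z_{i-1,j}z_{ij}$ of its cell, for those $(i,j)$ with $A_{ij}=1$.
\end{itemize}
Let $Z_A(s,t)=T(\Delta_r,w)$, where $w$ equals $s$ on $\mathcal H$, $t$ on $\mathcal V$, and $1$ on all other faces.

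\begin{proposition}\label{prop:per}
The coefficient of $s^{r^2-r}t^{r}$ in $Z_A(s,t)$ is $\per A$.
\end{proposition}

\begin{proof}
Every hypertree of $\Delta_r$ has $r^2$ faces.
So the coefficient counts the hypertrees $S$ with $r^2-r$ faces in $\mathcal H$, $r$ faces in $\mathcal V$, and no others.
Each of these faces contains exactly one of the $r^2$ vertices $p_{ij}$, and all the $p_{ij}$ must be covered.
Thus $S$ amounts to a choice of one side by each cell.
For such a choice, $I(S)$ is a tree if and only if the chosen sides are distinct and form a spanning tree of $Q$.

Since $r^2-r$ distinct horizontal sides are chosen, every horizontal edge of $Q$ is chosen exactly once.
These edges connect each row of $Q$.
So the $r$ vertical sides complete a spanning tree if and only if, for each $i$, exactly one cell $(i,j)$ chooses its right side.

Now fix $j$.
The $r$ cells $(1,j),\ldots,(r,j)$ have $r-1$ horizontal edges among their sides, and no other cell can choose these edges.
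So exactly one of the $r$ cells chooses its right side.
The rest of the column is then forced, starting from its two ends: the cells above that one choose their bottom sides, and the cells below it choose their top sides.
Hence the hypertrees being counted correspond bijectively to the permutations $\pi$ with $A_{i,\pi(i)}=1$ for all $i$.
\end{proof}

For instance, for $r=3$ and $\pi=(1\,2\,3)$, the cells choose the sides indicated by
$$
\begin{matrix}
\downarrow&\rightarrow&\downarrow\\
\downarrow&\uparrow&\rightarrow\\
\rightarrow&\uparrow&\uparrow
\end{matrix}
$$

We can now answer the first question of~\cite{FGM}.

\begin{theorem}\label{thm:hard}
Counting maximum genus embeddings is \#P-complete, even for simple $3$-connected planar cubic graphs that have a one-face embedding.
\end{theorem}

\begin{proof}
Let $A$ be as above, and let $s,t\in\{1,\ldots,r^2+1\}$.
Applying Lemma~\ref{lem:gadget} a total of
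$$
\ell=(s-1)|\mathcal H|+(t-1)|\mathcal V|\leq 3r^4
$$
times brings all weights down to $1$.
We obtain a triangulation $\Delta$ with $2(r^2+\ell)+1$ vertices and $T(\Delta)=2^{\ell}Z_A(s,t)$.
By Lemma~\ref{lem:dual},
\begin{align}\label{eq:reduction}
U(\Delta^*)=4^{r^2-1}\,8^{\ell}\,Z_A(s,t).
\end{align}
Proposition~\ref{prop:per} for the all-ones matrix shows that $\Delta_r$ has a hypertree, so $Z_A(s,t)>0$ for every $A$.
Therefore $\Delta^*$ has a one-face embedding, and $N_0(\Delta^*)=U(\Delta^*)$.

The polynomial $Z_A$ has degree at most $r^2$ in each variable.
So the $(r^2+1)^2$ values supplied by eq.~\eqref{eq:reduction} determine it by interpolation, in polynomial time.
By Proposition~\ref{prop:per}, one of its coefficients is $\per A$.
\end{proof}

\begin{corollary}
It is \#P-hard to count the hypertrees of a triangulation, and to count the minimum feedback vertex sets of a simple $3$-connected planar cubic graph.
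\end{corollary}

\begin{proof}
The first claim follows from Lemma~\ref{lem:dual} and the proof of Theorem~\ref{thm:hard}.
A connected cubic graph with $4g-2$ vertices has Betti number $2g$, and deleting a vertex lowers the Betti number by at most two.
So, when they exist, the sets counted in Proposition~\ref{prop:cubic} are the minimum feedback vertex sets.
\end{proof}

\subsection{$k\geq1$}

Let $\Phi_G(z)=\sum_kN_k(G)z^k$, and let $P$ be the triangular prism.
Of its $64$ embeddings, $24$ have one face by Proposition~\ref{prop:cubic}, and two are planar because $P$ is planar and $3$-connected.
Thus $\Phi_P(z)=24+38z+2z^2$.

\begin{theorem}
For each fixed $k\geq1$, computing $N_k$ is \#P-complete, even for simple planar cubic graphs that have a one-face embedding.
\end{theorem}

\begin{proof}
Let $G_0=G$ be a graph as in Theorem~\ref{thm:hard}.
To obtain $G_j$, subdivide one edge of $G_{j-1}$ and one edge of a new copy of $P$, and join the two new vertices by an edge.
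Then $G_j$ is simple, planar and cubic.
Each pair of embeddings of $G_{j-1}$ and $P$ extends to $G_j$ in four ways, and the genera add by Lemma~\ref{lem:edge}(ii).
So $G_j$ has a one-face embedding, and
$$
\Phi_{G_j}(z)=\big(4\Phi_P(z)\big)^j\,\Phi_G(z)
=96^j\,\Phi_G(z)\sum_{i\geq0}\binom ji\Big(\frac{19z+z^2}{12}\Big)^i .
$$
Only the terms with $i\leq k$ contribute to the coefficient of $z^k$.
Hence $96^{-j}N_k(G_j)$ is a linear combination of $\binom j0,\ldots,\binom jk$ whose coefficients do not depend on $j$, and the coefficient of $\binom jk$ is $(19/12)^kN_0(G)$.
Taking the $k$-th difference gives
$$
N_0(G)=\Big(\frac{12}{19}\Big)^k\sum_{j=0}^k(-1)^{k-j}\binom kj\,96^{-j}N_k(G_j),
$$
and Theorem~\ref{thm:hard} applies.
\end{proof}

\section{Genus range and tractability}\label{sec4}

We turn to the second question.
We first show that an embedding of genus $\gamma_M(G)-k$ is easy to find when $\gamma_M(G)$ is large compared with $k$.
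We then show that in the remaining case $G$ reduces to a small graph.
Both steps use an algorithmic form of Nebesk\'y's decomposition.

\begin{lemma}\label{lem:dec}
For a connected graph $G$, one can find in polynomial time a set $B\subseteq E(G)$ with the following properties.
The components $G_1,\ldots,G_p$ of $G-B$ have no bridges, and
\begin{align}\label{eq:dec}
\gamma_M(G)=g_1+g_2,\qquad \beta(G)=g_1+\sum_{i=1}^p\beta_i,
\end{align}
where $\beta_i=\beta(G_i)$, $g_1=|B|-p+1$ and $g_2=\sum_i\lfloor\beta_i/2\rfloor$.
\end{lemma}

\begin{proof}
Starting from $G$, delete edges one at a time as follows.
If there is a bridge, delete it.
Otherwise, if some component $C$ has an edge $e$ with $\gamma_M(C-e)<\gamma_M(C)$, delete $e$.
Stop when neither rule applies, and let $B$ be the set of deleted edges.
By Theorem~\ref{thm:fgm}, this takes polynomial time.

The first rule is used $p-1$ times, so the second is used $g_1$ times.
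By Lemma~\ref{lem:edge}, the first rule preserves the sum of the maximum genera of the components, and the second lowers it by one.
The same is true of the sum of the Betti numbers.
It remains to show that $\gamma_M(G_i)=\lfloor\beta_i/2\rfloor$.

Every edge $e$ of $G_i$ satisfies $\gamma_M(G_i-e)=\gamma_M(G_i)$, so $\xi(G_i-e)=\xi(G_i)-1$.
Let $Y$ attain the maximum in Theorem~\ref{thm:neb} for $G_i$.
If $e\in Y$, then the set $Y\setminus\{e\}$ shows that $\xi(G_i-e)\geq\xi(G_i)+1$, a contradiction.
Hence $Y=\emptyset$ and $\xi(G_i)=o(G_i)\leq1$, as required.
\end{proof}

Embeddings of lower genus will come from packings of cycles.
For earlier links between disjoint cycles and maximum genus, see Kotrb\v{c}\'{\i}k~\cite{kot}.

\begin{lemma}\label{lem:faces}
Given $\nu$ edge-disjoint cycles in a connected graph $G$, one can construct in polynomial time an embedding of genus at most $(\beta(G)-\nu)/2$.
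\end{lemma}

\begin{proof}
The case $\nu=0$ follows from eq.~\eqref{eq:euler}.
Otherwise, orient each cycle.
Whenever a cycle enters a vertex by the half-edge $h$ and leaves it by $h'$, require that $\sigma(h)=h'$.
The pairs $\{h,h'\}$ are disjoint, so some rotation system $\sigma$ meets all the requirements.
The outgoing half-edges of each given cycle then form a cycle of $\sigma\alpha$.
The incoming half-edges lie in none of these $\nu$ faces.
So $\kappa(\sigma\alpha)\geq\nu+1$, and eq.~\eqref{eq:euler} gives the claim.
\end{proof}

The next lemma is the greedy argument of Erd\H{o}s and P\'osa~\cite{EP}, with an explicit constant.

\begin{lemma}\label{lem:pack}
In a graph with Betti number $b\geq2$, one can find at least $b/(2\log_2b)$ edge-disjoint cycles in polynomial time.
\end{lemma}

\begin{proof}
It suffices to find, in any subgraph containing a cycle, a cycle whose edges can be deleted while lowering the Betti number by at most $2\log_2b$.
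Take a component containing a cycle, and repeatedly remove vertices of degree one.
If what remains is a cycle, deleting it lowers the Betti number by one.

Otherwise, suppress the vertices of degree two.
This gives a connected graph of minimum degree at least three and Betti number at most $b$, which therefore has at most $2b-2$ vertices.
Let $\ell$ be the length of a shortest cycle in it.
If $\ell\leq2$, then $\ell\leq2\log_2b$.
If $\ell\geq3$, counting the vertices near an edge or a vertex shows that there are at least $2^{j+1}-2$ vertices when $\ell=2j$, and at least $3\cdot2^j-2$ when $\ell=2j+1$.
In both cases $2b\geq2^{\ell/2+1}$, so again $\ell\leq2\log_2b$.
The corresponding cycle of the subgraph consists of $\ell$ suppressed paths, and deleting each of them lowers the Betti number by at most one.
\end{proof}

\begin{theorem}[Genus range]\label{thm:range}
Let $G$ be connected, and let $g=\gamma_M(G)$.
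One can construct in polynomial time an embedding of $G$ of genus at most
$$
g-\frac{g}{3\log_2(2g+1)+2}.
$$
\end{theorem}

\begin{proof}
We may assume that $g\geq1$.
Put $L=\log_2(2g+1)$ and use the notation of Lemma~\ref{lem:dec}.
We construct two embeddings, one for each term of $g=g_1+g_2$.

For the first, choose a cycle in each $G_i$ with $\beta_i$ odd.
These cycles are disjoint, and their number is $\sum_i\beta_i-2g_2$.
By Lemma~\ref{lem:faces} and eq.~\eqref{eq:dec}, we obtain an embedding of $G$ of genus at most
\begin{align}\label{eq:first}
\frac{g_1+2g_2}{2}=g-\frac{g_1}{2}.
\end{align}

For the second, we embed each $G_i$ with genus $\lfloor\beta_i/2\rfloor-d_i$, where
\begin{align}\label{eq:di}
d_i\geq\frac{\lfloor\beta_i/2\rfloor}{3L}.
\end{align}
If $\beta_i\leq3$, then $G_i$ is planar by Kuratowski's theorem, since $\beta(K_{3,3})=4$ and $\beta(K_5)=6$.
A planar embedding can be found in polynomial time, and it gives $d_i=\lfloor\beta_i/2\rfloor$.

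Suppose that $\beta_i\geq4$.
Lemma~\ref{lem:pack} supplies $\nu\geq\beta_i/(2\log_2\beta_i)$ edge-disjoint cycles in $G_i$.
In particular, $\nu\geq2$ when $\beta_i\geq5$.
Since $\beta_i\leq2g+1$, we also have $\nu\geq\beta_i/(2L)$.
Lemma~\ref{lem:faces} gives $d_i\geq\lceil\nu/2\rceil$ for even $\beta_i$, and $d_i\geq\lfloor\nu/2\rfloor$ for odd $\beta_i$.
In both cases $d_i\geq\nu/3\geq\beta_i/(6L)$, which proves eq.~\eqref{eq:di}.

Now join the embedded graphs $G_i$ into a connected graph by $p-1$ edges of $B$.
These edges are bridges of that graph, so the genera add.
Insert the other $g_1$ edges of $B$ arbitrarily; by Lemma~\ref{lem:edge}(i), each raises the genus by at most one.
The resulting embedding of $G$ has genus at most
\begin{align}\label{eq:second}
g_1+g_2-\sum_id_i\leq g-\frac{g_2}{3L}.
\end{align}
Finally, $(3L+2)\max\{g_1/2,\ g_2/(3L)\}\geq g_1+g_2=g$.
So the better of eq.~\eqref{eq:first} and eq.~\eqref{eq:second} proves the theorem.
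\end{proof}

The order $g/\log g$ cannot be improved.
For some constant $c>0$ and infinitely many $n$, there are connected cubic graphs with $n$ vertices and girth at least $c\log n$~\cite{ES}.
In such a graph every face boundary contains a cycle, so every embedding has at most $3n/(c\log n)$ faces.
By eq.~\eqref{eq:euler}, all embeddings have genus $n/4+O(n/\log n)$.
Hence $\gamma_M-\gamma=O(\gamma_M/\log\gamma_M)$ for these graphs.

We next consider graphs of small maximum genus.
The following bound is due to Chen, Kanchi and Kanevsky~\cite{CKK2}; it also follows quickly from Lemma~\ref{lem:dec}.

\begin{lemma}\label{lem:quarter}
A simple connected graph $K$ of minimum degree at least three satisfies $\beta(K)\leq4\gamma_M(K)$.
Consequently, it has at most $12\gamma_M(K)$ edges.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:dec} to $K$.
Let $p_0$ be the number of components with $\beta_i\leq1$, and let $p_1=p-p_0$, so that $p_1\leq g_2$.
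A component with $\beta_i\leq1$ is a single vertex or a cycle of length at least three, so it carries at least three ends of edges of $B$.
Every other component carries at least one, unless $p=1$.
Thus
$$
2(g_1+p_0+p_1-1)=2|B|\geq3p_0+p_1-1,
$$
and so $p_0\leq2g_1+p_1$.
By eq.~\eqref{eq:dec},
$$
\beta(K)\leq g_1+p_0+2g_2+p_1\leq3g_1+4g_2\leq4\gamma_M(K).
$$
The degree condition gives $|E(K)|\leq3\beta(K)$.
\end{proof}

Trying all rotation systems of a graph with $m$ edges may take time $2^{\Theta(m\log m)}$.
We avoid this by combining Lemma~\ref{lem:hook} with dynamic programming over subsets in the manner of Held and Karp~\cite{HK}.
The use of signed sums to enforce connectivity in such programs is known from Bodlaender, Cygan, Kratsch and Nederlof~\cite{BCKN}.

\begin{proposition}\label{prop:dp}
For a connected graph with $m\geq1$ edges, the number of embeddings of each genus, and an embedding of minimum genus, can be computed in time $16^m m^{O(1)}$.
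\end{proposition}

\begin{proof}
By Lemma~\ref{lem:hook}, the sum of $x^{\kappa(\sigma\alpha)}$ over all rotation systems equals
$$
\sum_{W\subseteq D\setminus R}(-1)^{|W|}F_W(x),
\qquad\mbox{where}\quad
F_W(x)=\sum_{\sigma}\sgn(\sigma|_W)\,x^{\kappa(\sigma\alpha)},
$$
and the last sum runs over all permutations of $D$ that preserve $W$ and each $D_v$.
There are at most $4^m$ sets $W$.
We compute each $F_W$ in time $4^m m^{O(1)}$.

Order $D$ linearly.
We write down $\pi=\sigma\alpha$ cycle by cycle, starting each cycle with the least half-edge not yet written.
A state is a triple $(X,a,h)$, where $X$ is the set of half-edges written so far, $a$ is the first element of the current cycle, and $h$ is the element written last.
The initial state is $(\{a_0\},a_0,a_0)$ with $a_0=\min D$.
A step from $(X,a,h)$ chooses $h'=\pi(h)$ in one of two ways.
\begin{itemize}
\item[(i)] Choose $h'\notin X$ and go to $(X\cup\{h'\},a,h')$. This step has weight $1$.
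\item[(ii)] Choose $h'=a$ and go to $(X\cup\{a'\},a',a')$ with $a'=\min(D\setminus X)$, or to a final state if $X=D$. This step has weight $x$.
\end{itemize}
The paths from the initial to the final state correspond bijectively to the permutations $\pi$ of $D$, and the weight of a path is $x^{\kappa(\pi)}$.

Each step sets $\sigma(\alpha(h))=h'$.
Keep only the steps in which $\alpha(h)$ and $h'$ lie at the same vertex, and both or neither lie in $W$.
Before the step, $\sigma$ has been defined on $\alpha(X\setminus\{h\})$, and its set of values is $X\setminus\{a\}$.
If $\alpha(h),h'\in W$, multiply the weight of the step by $(-1)^{i+j}$, where
$$
i=\#\{y\in W\cap\alpha(X\setminus\{h\}):y>\alpha(h)\},\qquad
j=\#\{y\in W\cap(X\setminus\{a\}):y>h'\}.
$$
Along a path, the numbers $i$ add up to the number of inversions in the list of arguments of $\sigma|_W$, taken in the order in which they are assigned.
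The numbers $j$ do the same for the list of values.
So the signs multiply to $\sgn(\sigma|_W)$, and $F_W(x)$ is the total weight of the remaining paths.
The states form an acyclic digraph with $O(4^mm^2)$ nodes, and all coefficients have $O(m\log m)$ bits.
This gives the stated time, and eq.~\eqref{eq:euler} converts numbers of faces into genera.

Prescribing some values of $\sigma$ only deletes steps.
So we can count, in the same time, the embeddings of minimum genus that extend a given partial assignment.
Fixing the values of $\sigma$ one at a time, while keeping this count positive, produces such an embedding.
\end{proof}

We are ready to answer the second question of~\cite{FGM}.

\begin{theorem}[Fixed-parameter tractability]\label{thm:fpt}
There is a deterministic algorithm which, given a connected graph $G$ with $m$ edges and an integer $k\geq0$, either returns an embedding of genus $\gamma_M(G)-k$ or correctly reports that none exists.
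It runs in time $2^{O(k\log(k+1))}+m^{O(1)}$.
\end{theorem}

\begin{proof}
Compute $g=\gamma_M(G)$ and an embedding of genus $g$ by Theorem~\ref{thm:fgm}.
By Lemma~\ref{lem:duke}, it suffices to find an embedding of genus at most $g-k$, or to show that there is none.
If $k\leq g/(3\log_2(2g+1)+2)$, then Theorem~\ref{thm:range} provides one in polynomial time.

Otherwise $g<k\,(3\log_2(2g+1)+2)$, and hence $g=O(k\log(k+1))$.
Apply the following operations to $G$ as long as possible: delete a loop; delete an edge parallel to another edge; delete a vertex of degree one; suppress a vertex of degree two that carries no loop.
The resulting graph $K$ is a single vertex, or a simple connected graph of minimum degree at least three.

By Lemma~\ref{lem:edge}, no operation increases $\gamma$ or $\gamma_M$.
Moreover, each operation can be undone in any embedding without changing the genus.
For a loop, make its two halves consecutive; for a parallel edge, draw it alongside the edge that was kept.
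The other two cases are immediate.
Therefore $\gamma(K)=\gamma(G)$ and $\gamma_M(K)\leq g$, and a minimum genus embedding of $K$ yields one of $G$ in polynomial time.

By Lemma~\ref{lem:quarter}, $K$ has at most $12g$ edges.
So Proposition~\ref{prop:dp} finds a minimum genus embedding of $K$ in time $2^{O(g)}$.
If $\gamma(K)>g-k$, we report that the required embedding does not exist.
Otherwise we have an embedding of $G$ of genus at most $g-k$.
\end{proof}

\begin{corollary}
An embedding of genus $\gamma_M(G)-k$ can be found, or shown not to exist, in polynomial time for every fixed $k$, and more generally for $k=O(\log m/\log\log m)$.
\end{corollary}

Some restriction on $k$ is needed unless $\mathrm{P}=\mathrm{NP}$, since trying all values of $k$ determines $\gamma(G)$.
We do not know whether the logarithm in the exponent of Theorem~\ref{thm:fpt} can be removed.

\end{document}
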